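\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tfh}{\tilde{\mathfrak{h}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gi}{\bar g_\infty}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sB}{\mathsf{B}}
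\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}

\title[Scaling form of the localization length]{The Hwa--Fisher scaling form for the localization length of the $1+1$ continuum directed random polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the annealed density of the distance between two endpoints drawn independently from the $1+1$ continuum directed polymer of length $t$. We prove the scaling form $|x|^{-3/2}w(x/t^{2/3})$ predicted by Hwa and Fisher, which was previously known only at $t=\infty$. The convergence is uniform in $x$, and $w$ is given by an explicit formula. We also find the sharp exponential decay rate of the density over the whole range of $x$, and the asymptotics of all its moments.

\bigskip
\noindent\textsc{Keywords:} Directed polymer, KPZ line ensemble, Airy process, Liouville heat kernel.
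\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result}

Let $\xi$ be a spacetime white noise and let $u$ solve
\[
\partial_tu=\tfrac12\partial_x^2u+u\xi,\qquad u(0,x)=\delta(x).
\]
The endpoint of the continuum directed polymer \cite{AKQ} of length $t$ has the quenched density $\rho(t,x)=u(t,x)/\int_\R u(t,x')dx'$. The localization length $\ell(t)$ is the difference of two independent samples from $\rho(t,\cdot)$. Its annealed density is
\[
\bar g(t,x)=\EE\int_\R\rho(t,y)\rho(t,y+x)\,dy,
\]
where $\EE$ averages over $\xi$. Hwa and Fisher \cite[Eq.~(3.18)]{HF} predicted that
\begin{equation}\label{e.HF}
\bar g(t,x)\approx|x|^{-3/2}\,w(x/t^{2/3}),\qquad|x|\gg1,
\end{equation}
for a rapidly decaying function $w$. Dunlap, Gu and Li \cite{DGL} proved the case $t=\infty$: $\ell(t)$ converges in law, and the limiting density is asymptotic to a multiple of $|x|^{-3/2}$. Since $t$ is sent to infinity first, their theorem does not reach separations that grow with $t$, and so does not see $w$. We prove \eqref{e.HF} in full.

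Set $\lambda=1/\sqrt{2\pi}$ and
\begin{equation}\label{e.ginf}
\gi(x)=\pi^2\int_0^\infty\frac{k^5\cosh\pi k}{\sinh^3\pi k}\,e^{-k^2|x|/2}\,dk,
\qquad
I(v)=\begin{cases}|v|^3/6,&|v|\le1,\\ v^2/4-1/12,&|v|\ge1.\end{cases}
\end{equation}
The function $\gi$ is positive, and $|x|^{3/2}\gi(x)\to\lambda$ as $|x|\to\infty$.

\begin{theorem}\label{t.main}
There is an even, continuous and strictly positive function $w$, with $w(0)=\lambda$ and given by \eqref{e.w} below, such that
\begin{equation}\label{e.main}
\lim_{t\to\infty}\ \sup_{x\in\R}\left|\frac{\bar g(t,x)}{\gi(x)}-\frac{w(x/t^{2/3})}{\lambda}\right|=0.
\end{equation}
In addition, for each $\eps>0$ there is $C<\infty$ such that, for all $t\ge C$ and $x\in\R$,
\begin{equation}\label{e.tail}
C^{-1}e^{-(1+\eps)tI(x/t)}\le\frac{\bar g(t,x)}{\gi(x)}\le Ce^{-(1-\eps)tI(x/t)}.
\end{equation}
In particular, $\log w(r)\sim-|r|^3/6$ as $|r|\to\infty$.
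\end{theorem}

By \eqref{e.main}, $|x|^{3/2}\bar g(t,x)-w(x/t^{2/3})\to0$ whenever $t$ and $|x|$ both tend to infinity, at any relative speed. This is \eqref{e.HF}. The theorem also gives $\bar g(t,\cdot)\to\gi$ in $L^1$, so $\gi$ is the limiting density of \cite{DGL}. The bounds \eqref{e.tail} locate the point where the scaling form breaks down: it predicts the correct exponential rate for $|x|\le t$, and an incorrect one for $|x|/t\to v>1$.

\begin{corollary}\label{c.mom}
As $t\to\infty$,
\[
\int_\R|x|^p\,\bar g(t,x)\,dx\sim
\begin{cases}
\int_\R|x|^p\gi(x)\,dx,&-1<p<\frac12,\\[2pt]
\frac43\lambda\log t,&p=\frac12,\\[2pt]
t^{(2p-1)/3}\int_\R|r|^{p-3/2}w(r)\,dr,&p>\frac12.
\end{cases}
\]
\end{corollary}

\subsection{Context}

Das and Zhu \cite{DZ} showed that $\rho(t,\cdot)$, centered at its mode, converges in law. On the other hand, shear invariance forces the annealed second moment of $\ell(t)$ to equal $2t$, see \cite{HF,DGL}. The droplet picture \cite{HF,BL} reconciles these facts through rare environments in which two nearly optimal endpoints lie at distance of order $t^{2/3}$. These have probability of order $t^{-1/3}$, so they are invisible to the limit theorems of \cite{DZ,DGL}. Corollary~\ref{c.mom} shows that they determine every moment above $\frac12$. Its case $p=2$ gives the sum rule $\int_\R|r|^{1/2}w(r)dr=2$.

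Near-degenerate maxima have been studied at zero temperature. Corwin, Hammond, Hegde and Matetski \cite{CHHM} estimated twin peaks probabilities for the KPZ fixed point, using second derivatives of Fredholm determinants for the upper bound. Moreno Flores, Quastel and Remenik \cite{MQR13} found the joint density of the maximum and the maximizer of the parabolic Airy$_2$ process. Our formula for $w$ is the two-maximizer analogue of theirs.

At positive temperature we need a local limit theorem: two peaks with heights of order $t^{1/3}$ must agree up to $O(1)$. Dauvergne \cite{Dau} proved that the Airy line ensemble has a bounded density with respect to Brownian motion. The corresponding estimate of Wu \cite{WuB} for the KPZ line ensemble loses a subpolynomial factor, which is too much here. We argue differently. First we write the normalization of $\rho$ as a soft ceiling on $\log u$. Then we raise $\log u$ by a small Cameron--Martin shift that is flat over both peaks. The shift can only increase $\rho(t,y)\rho(t,y+x)$, and it moves $\log u$ away from the second curve of the line ensemble. What remains is a computation with the Liouville heat kernel.

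The Liouville representation of Gibbs weights is classical in the physics of Brownian potentials, where the formula for $\gi$ also originates \cite{CT,ML}. The shape of the shift in the lower bound of \eqref{e.tail} comes from the tangent method of Ganguly and Hegde \cite{GH}, and the upper bound uses their two-point estimate. We treat only the endpoint of this one model, and we obtain no rate in \eqref{e.main}.

We write $G_s(x)=(2\pi s)^{-1/2}e^{-x^2/(2s)}$ and $v_\pm=\max(\pm v,0)$. Positive constants $c,C$ may change from line to line and never depend on $t$ or $x$.

\section{Comparison with the Liouville bridge}

\subsection{Inputs}

Let $t\ge2$, $T=t^{2/3}$ and $N=t^{1/3}$. We abbreviate $\rho=\rho(t,\cdot)$, and set
\[
h=\log u(t,\cdot),\qquad\fh(z)=N^{-1}\big(h(Tz)+t/24\big),\qquad\tfh(z)=\fh(z)+z^2/2.
\]
Let $\mathcal P(\tau)=\mathcal A_2(\tau)-\tau^2$ be the parabolic Airy$_2$ process and $\fA(z)=2^{-1/3}\mathcal P(2^{-1/3}z)$. We use the following known results.

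\begin{enumerate}
\item[(P1)] The process $\tfh$ is stationary \cite{ACQ}. As $t\to\infty$, $\fh\Rightarrow\fA$ in $C(\R)$ \cite{QS,Vir,WuC}. Almost surely $\fA$ has a unique maximizer \cite{CH14}.

\item[(P2)] The process $h$ can be coupled with a continuous process $h_2$ so that the following holds for each bounded interval $J$. Given $h_2$ and $h|_{J^c}$, the law of $h|_J$ is that of a Brownian bridge reweighted by $\exp(-\int_Je^{h_2-h})$ \cite[Theorem 2.15]{CH16}.

\item[(P3)] For $v\ge0$ and $d\in(0,1]$, by \cite{CG1,CG2} and \cite[Theorem 1.3]{CGH},
\begin{gather*}
\PP(\fh(0)\ge v)\le Ce^{-cv^{3/2}},\qquad\PP(\fh(0)\le-v)\le Ce^{-cv^{5/2}},\\
\PP\Big(\sup_{0\le z\le d}|\tfh(z)-\tfh(0)|\ge v\sqrt d\Big)\le Ce^{-cv^{3/2}}.
\end{gather*}

\item[(P4)] Fix $\alpha,\beta\ge0$ with $\alpha+\beta<1$. As $r\to\infty$, uniformly in $t\ge2$,
\[
\PP\big(\tfh(0)_+\ge\tfrac12\alpha^2r^2,\ \tfh(r)_+\ge\tfrac12\beta^2r^2\big)\le\exp\big(-\tfrac23(\alpha^3+\beta^3)r^3+o(r^3)\big).
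\]
This is \cite[Theorem 2 and the second case of Theorem 3]{GH} for $2^{1/3}\fh(2^{1/3}\cdot)$. The hypotheses there are verified for the KPZ equation with the help of \cite{GHZ}.
\end{enumerate}

Let $\psi\ge0$ be Lipschitz and compactly supported, with $\psi'$ of bounded variation. Apply (P2) on an interval containing its support, and then the Cameron--Martin formula. For measurable $F\ge0$ we get
\begin{equation}\label{e.shift}
\EE F(h)=\EE\Big[F(h-\psi)\exp\Big(\int\psi'dh-\frac12\int(\psi')^2-\int(e^\psi-1)e^{h_2-h}\Big)\Big].
\end{equation}

We also use the following standard fact, which we call \emph{monotonicity}. Reweight a Brownian bridge $X$ from $a$ to $b$ by $\exp(-\int\mathcal V(z,X(z))dz)$, with $\mathcal V\ge0$ continuous, and possibly also by $e^{X(z_0)}$. The resulting law is stochastically increasing in $(a,b)$, and it increases stochastically under a further reweighting by an increasing functional. Indeed, its discrete approximations have log-supermodular densities, so the FKG--Holley inequality \cite{Pre} applies. Bessel-3 bridges are likewise stochastically increasing in their endpoints.

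\subsection{A soft ceiling}

We add two real variables $Y,m$ and define
\[
\QQ(dh,dh_2,dy,dm)=\PP(dh,dh_2)\,e^{h(y)-m}\exp\Big(-\int_\R e^{h-m}\Big)\,dy\,dm.
\]
We write $\QQ[\cdot]$ for the corresponding expectation. Substituting $\cE=\int e^{h-m}$ for $m$ shows that $\QQ$ is a probability measure. Under it, $(h,h_2)$ has its original law, $Y$ has conditional density $\rho$, and $\cE$ is an independent standard exponential variable. Put
\[
X(z)=h(Y+z)-m,\qquad X_2(z)=h_2(Y+z)-m.
\]
Then $e^{X(z)}=\cE\rho(Y+z)$, and hence
\begin{equation}\label{e.gQ}
\bar g(t,x)=\QQ[\rho(Y+x)]=\QQ[e^{X(x)}].
\end{equation}

\begin{lemma}\label{l.apriori}
\begin{enumerate}
\item[(a)] $\EE\int_{nT}^{(n+1)T}\rho\le Ce^{-cn^2}$ for $n\in\mathbb Z$.
\item[(b)] $\EE\|\rho\|_\infty^p\le C_pT$ for $p\ge1$.
\item[(c)] Under $\QQ$, $N^{-1}X(T\cdot)\Rightarrow-R$ in $C(\R)$ as $t\to\infty$, where
\[
R(z)=\max\fA-\fA(\argmax\fA+z).
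\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_n=\sup_{[n,n+1]}|\tfh|$. By (P1) and (P3), $\PP(D_n\ge v)\le Ce^{-cv^{3/2}}$. Comparing $[n,n+1]$ with $[0,1]$ gives, for $n\neq0$,
\[
\int_{nT}^{(n+1)T}\rho\le\exp\Big(N\big[D_n+D_0+\tfrac12-\tfrac12(|n|-1)^2\big]\Big).
\]
For large $|n|$ this is at most $e^{-n^2/8}$ unless $D_n\vee D_0>n^2/16$. This proves (a).

Let $O_j$ be the oscillation of $h$ on $[j,j+1]$. By (P3) with $d=1/T$, we have $\EE e^{pO_j}\le C_pe^{p|j|/t}$. On this interval $\rho\le e^{O_j}\int_j^{j+1}\rho$. So by Cauchy--Schwarz and (a),
\[
\EE\|\rho\|_\infty^p\le\sum_j\EE\Big[e^{pO_j}\int_j^{j+1}\rho\Big]\le C_p\sum_je^{p|j|/t-cj^2/T^2}\le C_pT.
\]

Finally, $Y/T$ is tight by (a). Therefore (P1) and Laplace's method on compact intervals show that $(\fh,\,Y/T,\,N^{-1}\log\int e^{N\fh})$ converges in law to $(\fA,\argmax\fA,\max\fA)$. Since $m+t/24=\log\int e^{N\fh}+\log T-\log\cE$, part (c) follows.
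\end{proof}

\subsection{The Liouville bridge}

Let $\sk_s(a,b)$ be the heat kernel of $\frac12\partial_v^2-e^v$, that is, the transition density of Brownian motion killed at rate $e^v$. With $K_\nu$ the Macdonald function, set
\[
\phi(v)=2K_0(2\sqrt2e^{v/2}),\qquad\chi_k(v)=\frac{K_{2ik}(2\sqrt2e^{v/2})}{K_0(2\sqrt2e^{v/2})},\qquad p_s(a,b)=\frac{\sk_s(a,b)}{\phi(a)\phi(b)}.
\]
The function $\phi$ is positive and decreasing, solves $\frac12\phi''=e^v\phi$, and satisfies $\phi(v)\sim|v|$ as $v\to-\infty$. The classical eigenfunction expansion (see \cite[Section 4]{MY}) reads
\begin{equation}\label{e.spec}
p_s(a,b)=\frac1{\pi^2}\int_0^\infty k\sinh(2\pi k)\,\chi_k(a)\chi_k(b)\,e^{-k^2s/2}\,dk.
\end{equation}
Let $\mu(dv)=2e^v\phi(v)^2dv$. By \cite[6.576.4]{GR},
\[
\int\chi_k\,d\mu=2\int_0^\infty zK_0(z)K_{2ik}(z)\,dz=\Big(\frac{\pi k}{\sinh\pi k}\Big)^2.
\]
So $\mu$ is a probability measure. Integrating \eqref{e.spec} shows that, for $x>0$,
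\begin{equation}\label{e.nu}
\nu_x(dv,dv')=\frac{p_x(v,v')}{2\gi(x)}\,\mu(dv)\mu(dv')
\end{equation}
is also a probability measure.

We write the Bessel-3 transition density, with respect to $\beta^2d\beta$, as
\[
q_s(\alpha,\beta)=\frac{G_s(\alpha-\beta)-G_s(\alpha+\beta)}{\alpha\beta},
\]
extended continuously to $\alpha,\beta\ge0$. We also define
\begin{equation}\label{e.Psi}
\Psi_\delta(\alpha,\beta)=\frac{q_\delta(\alpha,0)q_\delta(0,\beta)}{2q_{2\delta}(\alpha,\beta)}
=\frac{2e^{-(\alpha^2+\beta^2)/(4\delta)}}{\sqrt\pi\,\delta^{3/2}}\cdot\frac{\alpha\beta/(2\delta)}{\sinh(\alpha\beta/(2\delta))}.
\end{equation}

\begin{lemma}\label{l.p}
We have $p_s\le Cs^{-3/2}$ for $s\ge\frac12$. If $s\to\infty$, $a_-/\sqrt s\to\alpha$ and $b_-/\sqrt s\to\beta$, then $s^{3/2}p_s(a,b)\to q_1(\alpha,\beta)$. The family $(\nu_x)_{x>0}$ is tight.
\end{lemma}

\begin{proof}
By the integral representation of $K_\nu$, $\chi_k(v)$ is the characteristic function of a variable $\zeta_v$ with density proportional to $\exp(-2\sqrt2e^{v/2}\cosh(\zeta/2))$. Thus $|\chi_k|\le1$, and \eqref{e.spec} gives $p_s\le\sqrt{2/\pi}\,s^{-3/2}e^{2\pi^2/s}$.

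The variables $\zeta_v$ are tight when $v$ is bounded below. As $v\to-\infty$, $\zeta_v/|v|$ becomes uniform on $[-1,1]$. Hence $\chi_{k/\sqrt s}(a)\to\sin(k\alpha)/(k\alpha)$, and dominated convergence gives
\[
s^{3/2}p_s(a,b)\to\frac2\pi\int_0^\infty\frac{\sin k\alpha}{\alpha}\,\frac{\sin k\beta}{\beta}\,e^{-k^2/2}dk=q_1(\alpha,\beta).
\]

For $x\ge1$ we have $\nu_x\le C\mu\otimes\mu$. For $x\le1$, put $f=2e^v\phi\in L^2(\R)$. Since $\sk_x$ is a contraction on $L^2$, we get $\nu_x(|v|>M)\le\|f\ONE_{|v|>M}\|_2\|f\|_2/(2\gi(1))$. This proves tightness.
\end{proof}

Given $x,s>0$, we resample on the window
\[
J=[x-s,x+s]\quad\text{if }x>s,\qquad\qquad J=[-s,x+s]\quad\text{if }x\le s.
\]
Let $\LL_{a,b}$ be the law of a Brownian bridge $X$ on $J$ from $a$ to $b$, reweighted by $\exp(X(0)\ONE_{0\in J}-\int_Je^X)$. The function $U(a,b)=\LL_{a,b}[e^{X(x)}]$ is increasing in $a$ and $b$, by monotonicity. By the Markov property,
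\begin{align}
U(a,b)&=\frac{\int p_s(a,v)p_s(v,b)\,\mu(dv)}{2p_{2s}(a,b)}&&\text{if }x>s,\label{e.far}\\
U(a,b)&=\gi(x)\,\frac{\iint p_s(a,v)p_s(v',b)\,\nu_x(dv,dv')}{\int p_s(a,v)p_{s+x}(v,b)\,\mu(dv)}&&\text{if }x\le s.\label{e.near}
\end{align}

\begin{lemma}\label{l.U}
For all sufficiently large $s$:
\begin{enumerate}
\item[(a)] $U\le C\gi(x\wedge s)$.
\item[(b)] If $x>s$ and $A\ge1$, then $U(-A\sqrt s,-A\sqrt s)\ge cs^{-3/2}e^{-2A^2}$.
\item[(c)] If $x>s$ and $1\le A\le\sqrt s$, then $U(-A\sqrt s,-A\sqrt s)\le Cs^{-3/2}e^{-cA^2}$.
\end{enumerate}
Moreover, let $s\to\infty$, $a_-/\sqrt s\to\alpha$ and $b_-/\sqrt s\to\beta$. If $x/s\to0$, then $U(a,b)/\gi(x)\to1$. If $x>s$, then $s^{3/2}U(a,b)\to\Psi_1(\alpha,\beta)$.
\end{lemma}

\begin{proof}
The two limits follow by applying Lemma~\ref{l.p} in \eqref{e.far} and \eqref{e.near}. The same lemma gives $p_s\ge\frac12s^{-3/2}$ on $[-1,\infty)^2$ for large $s$. This proves (a) for $a,b\ge0$, and hence for all $a,b$, as $U$ is increasing.

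For (b) and (c), let $a=-A\sqrt s$. We first note that
\begin{equation}\label{e.klow}
\sk_{s'}(v,v')\ge cG_{s'}(v-v')\qquad\text{for }v,v'\le-\sqrt s,\ s'\le2s.
\end{equation}
Indeed, with probability at least $c$ the bridge stays below $-\sqrt s/2$, and then the total killing rate is bounded.

For $v\in[-1,0]$ and $v'\in[-2\sqrt s,-\sqrt s]$, Lemma~\ref{l.p} gives $\sk_{s/2}(v',v)\ge c/s$. Integrating over such $v'$ and using \eqref{e.klow} gives $\sk_s(a,v)\ge cs^{-1}e^{-A^2}$. Since $U(a,a)=\int\sk_s(a,v)^2e^vdv/\sk_{2s}(a,a)$ and $\sk_{2s}\le G_{2s}(0)$, we obtain (b).

For (c), let $Z$ be the diffusion with transition density
\[
p_s(v,v')\phi(v')^2\le G_s(v-v')\phi(v')/\phi(v).
\]
Split the Chapman--Kolmogorov integral at the level $a/2$ and use the symmetry of $p$:
\[
p_s(a,v)\le Cs^{-3/2}\big[\mathbb P_a(Z_{s/2}\ge a/2)+\mathbb P_v(Z_{s/2}\le a/2)\big].
\]
The first probability is at most $Ce^{-cA^2}$, as $\phi$ is decreasing. For $v\ge a/4$ the second is at most $\mathbb P_{a/4}(Z_{s/2}\le a/2)$, because one-dimensional diffusions are monotone in the starting point. This is at most $Ce^{-cA^2}$, as $\phi(v)\asymp|v|$ on $(-\infty,-1]$. The remaining set $\{v<a/4\}$ has $\mu$-measure at most $Ce^{-c|a|}\le Ce^{-cA^2}$. Finally $p_{2s}(a,a)\ge cs^{-3/2}A^{-2}$ by \eqref{e.klow}. Inserting these bounds in \eqref{e.far} gives (c).
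\end{proof}

\subsection{Removing the second curve}

From now on, under $\QQ$, we let $a$ and $b$ denote the values of $X$ at the two ends of $J$. The next proposition is the main step of the paper.

\begin{proposition}\label{p.comp}
Let $x=rT>0$. For every $s>0$,
\begin{equation}\label{e.lower}
\bar g(t,x)\ge\QQ[U(a,b)].
\end{equation}
Now let $\eta,\delta\in(0,1]$, $s=\delta T$ and $H=\eta N\ge1$, and suppose that
\[
\kappa:=1-2e^{-\eta^2/(6\delta)}-4Te^{-H/2}\ge\tfrac12.
\]
There is a random variable $\Delta$, with $\QQ[e^{p|\Delta|}]\le C_pe^{pr}$ for all $p>0$, such that
\begin{equation}\label{e.upper}
\bar g(t,x)\le\kappa^{-1}\,\QQ\big[e^{4\eta\Delta}\,U(a\vee-H,\,b\vee-H)\big]+CTe^{4r-H}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal F$ be generated by $Y$, $m$, $h_2$ and $X|_{J^c}$, and let $V=\int_Je^{X_2-X}$. By (P2) and the definition of $\QQ$, the law of $X|_J$ given $\mathcal F$ is $\LL_{a,b}$ reweighted by $e^{-V}$. Thus
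\begin{equation}\label{e.cond}
\QQ[e^{X(x)}\mid\mathcal F]=\frac{\LL_{a,b}[e^{X(x)}e^{-V}]}{\LL_{a,b}[e^{-V}]}.
\end{equation}
As $e^{-V}$ is increasing in $X$, monotonicity and \eqref{e.gQ} give \eqref{e.lower}. We prove \eqref{e.upper} in three steps.

\emph{Step 1: the shift.} Fix $y$, and set $n=\lfloor y/T\rfloor$ and $n'=n+\lceil r\rceil+2$. Let $\psi$ equal $4H$ on $[(n-1)T,n'T]$, vanish outside $[(n-2)T,(n'+1)T]$, and be linear in between. The plateau contains $y$, $y+x$ and $y+J$. Also $\int\psi'dh=4\eta\Delta_n$, where
\[
\Delta_n=\fh(n-1)-\fh(n-2)+\fh(n')-\fh(n'+1).
\]
The parabola contributes $\lceil r\rceil+4$ to $\Delta_n$, so $\EE e^{p|\Delta_n|}\le C_pe^{pr}$ by (P3). Define $\Delta=\Delta_{\lfloor Y/T\rfloor}$, which is $\mathcal F$-measurable. Its moment bound follows by summing over $n$, using Cauchy--Schwarz and Lemma~\ref{l.apriori}(a).

Consider $F(h)=\rho(y)\rho(y+x)$. Since $\psi$ is maximal at both $y$ and $y+x$, we have $F(h-\psi)\le F(h)$. Applying \eqref{e.shift} and integrating over $y$ yields
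\begin{equation}\label{e.shifted}
\bar g(t,x)\le\QQ\big[e^{X(x)}e^{4\eta\Delta}\exp\big(-(e^{4H}-1)V\big)\big].
\end{equation}
We split according to the event $\mathcal G=\{\int_Je^{X_2}\le e^{-3H}\}\in\mathcal F$.

\emph{Step 2: the event $\mathcal G^c$.} We always have $e^X\le\cE\|\rho\|_\infty$. So on $\mathcal G^c$, $V\ge e^{-3H}/(\cE\|\rho\|_\infty)$. Using $e^{-v}\le1/v$ and Lemma~\ref{l.apriori}(b), the contribution to \eqref{e.shifted} is at most
\[
2e^{-H}\,\QQ\big[e^{4\eta\Delta}\cE^2\|\rho\|_\infty^2\big]\le CTe^{4r-H}.
\]

\emph{Step 3: the event $\mathcal G$.} Here we discard the last factor in \eqref{e.shifted} and condition on $\mathcal F$. Let $a'=a\vee-H$ and $b'=b\vee-H$. By monotonicity, \eqref{e.cond} increases when $(a,b)$ is replaced by $(a',b')$. It is therefore at most $U(a',b')/\LL_{a',b'}[e^{-V}]$.

To bound the denominator from below, lower both endpoints to $-H$ and remove the weight $e^{X(0)}$ if it is present. Both operations decrease the mean of $e^{-V}$. The remaining normalizing constant is at most $1$. Hence $\LL_{a',b'}[e^{-V}]$ is at least the mean of $\exp(-V-\int_Je^X)$ under a free bridge from $-H$ to $-H$.

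Since $|J|\le3s$, this bridge stays within $H/2$ of $-H$ with probability at least $1-2e^{-\eta^2/(6\delta)}$. When it does, on $\mathcal G$,
\[
V+\int_Je^X\le e^{-3H/2}+3se^{-H/2}\le4Te^{-H/2}.
\]
Thus $\LL_{a',b'}[e^{-V}]\ge\kappa$, which proves \eqref{e.upper}.
\end{proof}

\section{Convergence to the scaling form}

For $0<\delta<r$, define
\[
\sigma_\delta(r)=\EE\,\Psi_\delta\big(R(r-\delta),R(r+\delta)\big)\in(0,\infty).
\]

\begin{proposition}\label{p.conv}
For $r>0$, the limit $w(r)=r^{3/2}\lim_{\delta\to0}\sigma_\delta(r)$ exists and lies in $(0,\infty)$. Set $w(0)=\lambda$ and $w(-r)=w(r)$. Then $w$ is continuous, and
\[
\bar g(t,rT)/\gi(rT)\to w(r)/\lambda\qquad\text{as }t\to\infty,
\]
locally uniformly in $r\in\R$.
\end{proposition}

\begin{proof}
Take any sequence with $t\to\infty$, $x>0$ and $x/T\to r\in[0,\infty)$. We apply Proposition~\ref{p.comp} with a small fixed $\eta$ and $\delta=\eta^3$. Then $\kappa\to1-2e^{-1/(6\eta)}$. The last term of \eqref{e.upper} is $o(1/t)$, whereas $\gi(x)\ge c_r/t$. Write $U^H=U(a\vee-H,b\vee-H)$. Splitting according to whether $\Delta\le\eta^{-1/2}$, and using Lemma~\ref{l.U}(a), we get
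\begin{equation}\label{e.split}
\QQ[e^{4\eta\Delta}U^H]\le e^{4\sqrt\eta}\,\QQ[U^H]+C_re^{-1/\sqrt\eta}\,\gi(x\wedge s).
\end{equation}

Suppose that $r=0$. Then $x/s\to0$, and $a_-/\sqrt s$, $b_-/\sqrt s$ are tight by Lemma~\ref{l.apriori}(c). By Lemma~\ref{l.U} and bounded convergence, both $\QQ[U(a,b)]/\gi(x)$ and $\QQ[U^H]/\gi(x)$ tend to $1$. Letting $\eta\to0$ in \eqref{e.lower}, \eqref{e.upper} and \eqref{e.split} gives $\bar g(t,x)/\gi(x)\to1$.

Suppose that $r>0$, and take $\delta<r$. Now $x>s$ eventually, and $(a,b)/N\Rightarrow-(R(r-\delta),R(r+\delta))$. Since $t=\delta^{-3/2}s^{3/2}$, Lemma~\ref{l.U} gives $t\,\QQ[U(a,b)]\to\sigma_\delta(r)$ and
\[
t\,\QQ[U^H]\to\EE\,\Psi_\delta\big(R(r-\delta)\wedge\eta,\,R(r+\delta)\wedge\eta\big)\le\sigma_\delta(r)+C\delta^{-3/2}e^{-1/(4\eta)}.
\]
The last inequality follows from \eqref{e.Psi}. The error in \eqref{e.split}, multiplied by $t$, is at most $C_r\eta^{-9/2}e^{-1/\sqrt\eta}$. Altogether,
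\[
\sigma_\delta(r)\le\liminf t\bar g(t,x)\le\limsup t\bar g(t,x)\le(1+o(1))\sigma_\delta(r)+o(1),
\]
where $o(1)$ refers to $\delta\to0$. One fixed $\delta$ shows that the two middle terms are positive and finite. Letting $\delta\to0$ then shows that $\lim_\delta\sigma_\delta(r)$ and $\lim t\bar g(t,x)$ exist and agree. Also $t\gi(x)\to\lambda r^{-3/2}$.

We have shown that $\bar g(t,x)/\gi(x)\to w(r)/\lambda$ along every such sequence. The function $\bar g(t,\cdot)$ is even. It is also continuous, being the mean of continuous functions bounded by $\|\rho\|_\infty$. So the convergence holds whenever $x/T\to r\in\R$. This implies that $w$ is continuous and that the convergence is locally uniform.
\end{proof}

\section{Derivation of the formula for the scaling function}

For $\tau,v\in\R$, let $\sa_\tau(v)\in L^2(0,\infty)$ be the function
\[
l\mapsto e^{\frac23\tau^3+\tau(v+l)}\Ai(v+l+\tau^2),
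\]
and let $\sa'_\tau=\partial_v\sa_\tau$. Note that $\partial_\tau\sa_\tau=\partial_v^2\sa_\tau$. Let $\sB_m$ be the operator on $L^2(0,\infty)$ with kernel $2^{-1/3}\Ai(2^{-1/3}(l+l'+2m))$. Then $\det(\Id-\sB_m)=F_1(2^{2/3}m)>0$, where $F_1$ is the GOE Tracy--Widom distribution function \cite{FS}. Define
\[
\Gamma_m(\tau,\tau')=4\big\langle\sa'_\tau(m),(\Id-\sB_m)^{-1}\sa'_{-\tau'}(m)\big\rangle.
\]

\begin{proposition}\label{p.w}
For $r>0$, with $\tau'=\tau+2^{-1/3}r$,
\begin{equation}\label{e.w}
w(r)=\iint_{\R^2}F_1(2^{2/3}m)\left\{\lambda\,\Gamma_m(\tau,\tau')+r^{3/2}\begin{vmatrix}\Gamma_m(\tau,\tau)&\Gamma_m(\tau,\tau')\\ \Gamma_m(\tau',\tau)&\Gamma_m(\tau',\tau')\end{vmatrix}\right\}d\tau\,dm.
\end{equation}
\end{proposition}

By \cite{MQR13}, $F_1(2^{2/3}m)\Gamma_m(\tau,\tau)$ is the joint density of the maximizer and the maximum of $\mathcal P$. So \eqref{e.w} holds at $r=0$ as well.

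\subsection{The density of two maximizers}

We first show that $r^{-3/2}w(r)$ is the intensity with which $\fA$ has two maximizers at distance $r$.

\begin{lemma}\label{l.twin}
Fix $r>0$. For all $y,m\in\R$, the limit
\begin{equation}\label{e.S}
S(y,m)=\frac94\lim_{\eps\to0}\eps^{-6}\,\PP\big(\max\fA\le m,\ \fA(y)>m-\eps,\ \fA(y+r)>m-\eps\big)
\end{equation}
exists, and $r^{-3/2}w(r)=\iint_{\R^2}S(y,m)\,dy\,dm$.
\end{lemma}

\begin{proof}
Put $y'=y+r$ and take $L$ with $y,y'\in(-L+1,L-1)$. By \cite[Theorem 1.8]{Dau}, after scaling and translation, there are continuous processes $\fL_1,\fL_2$ with two properties. First, given $\fL_2$ and the values of $\fL_1$ off $(-L,L)$, $\fL_1$ is a Brownian bridge on $[-L,L]$. Second, the event $\{\fL_1>\fL_2\text{ on }[-L,L]\}$ has positive probability $1/c_L$, and conditionally on it $\fL_1$ has the law of $\fA$.

Let $\alpha=m-\fL_1(-L)$ and $\beta=m-\fL_1(L)$. For $v,v'\in[0,1]$ set
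\[
W(v,v')=\ONE_{\{\fL_1\le m\text{ off }(-L,L)\}}\frac{\alpha\beta}{G_{2L}(\alpha-\beta)}\,q_{L+y}(\alpha,v)\,q_r(v,v')\,q_{L-y'}(v',\beta).
\]
This is bounded by a deterministic constant, because $L+y$ and $L-y'$ are less than $2L$ and $(\alpha-\beta)^2\le\alpha^2+\beta^2$ for $\alpha,\beta\ge0$.

Join the points $(-L,\alpha)$, $(y,v)$, $(y',v')$, $(L,\beta)$ by independent Bessel-3 bridges. Let $\Pi(v,v')$ be the conditional probability that this path stays strictly below $m-\fL_2$. A Brownian bridge conditioned to stay positive is a Bessel-3 bridge, so the probability in \eqref{e.S} equals
\[
c_L\int_0^\eps\!\!\int_0^\eps\EE[W(v,v')\Pi(v,v')]\,v^2v'^2\,dv\,dv'.
\]
The event defining $\Pi$ is decreasing, so $\Pi(v,v')\le\Pi(0,0)$. It is open, so $\liminf\Pi(v,v')\ge\Pi(0,0)$ as $v,v'\to0$. Thus the limit exists, and
\[
S(y,m)=\tfrac14c_L\,\EE[W(0,0)\Pi(0,0)].
\]

Next we decompose $\sigma_\delta(r)$, for $\delta<r\wedge1$, according to $(\argmax\fA,\max\fA)=(y,m)$. For the bridge $\fL_1$ on $[-L,L]$, the maximizer and the maximum have joint density
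\[
\frac{\alpha\beta}{2G_{2L}(\alpha-\beta)}\,q_{L+y}(\alpha,0)\,q_{L-y}(0,\beta).
\]
Given them, $m-\fL_1$ consists of two independent Bessel-3 bridges \cite{PY}. In the joint density of the values at $y'\pm\delta$, multiplication by $\Psi_\delta$ replaces the factor $q_{2\delta}$ by $\frac12q_\delta(\cdot,0)q_\delta(0,\cdot)$. Therefore $\sigma_\delta(r)=\iint S_\delta(y,m)\,dy\,dm$, with
\[
S_\delta(y,m)=\tfrac14c_L\,\EE[W(0,0)\Pi_\delta].
\]
Here $\Pi_\delta$ is defined like $\Pi(0,0)$, except that the part of the path over $[y'-\delta,y'+\delta]$ is replaced by a single Bessel-3 bridge with the same endpoints.

This replacement raises the path stochastically, and its effect vanishes in the uniform norm as $\delta\to0$. As before, $\Pi_\delta\le\Pi(0,0)$ and $\Pi_\delta\to\Pi(0,0)$. So $S_\delta\le S$ and $S_\delta\to S$, and Fatou's lemma gives $\sigma_\delta(r)\to\iint S$.
\end{proof}

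\subsection{Proof of Proposition~\ref{p.w}}

We use the one-point formula for the KPZ fixed point, combined with its variational representation \cite[Sections 3 and 4]{MQR21}. It can be stated as follows. Let $f$ be bounded and lower semicontinuous, and fix $\tau\in\R$. Let $B$ be a Brownian motion of variance $2$ started at $v$, and put
\begin{gather*}
\theta_\pm=\inf\{\theta\ge0:B(\theta)\ge f(\tau\pm\theta)\},\\
\mathsf c_\pm(v)=\sa_{\mp\tau}(v)-\mathbb E\big[\sa_{\mp\tau-\theta_\pm}(B(\theta_\pm));\,\theta_\pm<\infty\big].
\end{gather*}
Then $\PP(\mathcal P\le f)=\det(\Id-\sB_f)$ on $L^2(0,\infty)$, where
\begin{equation}\label{e.Bf}
\sB_f=\int_\R\big[\sa_\tau(v)\otimes\sa_{-\tau}(v)-\mathsf c_-(v)\otimes\mathsf c_+(v)\big]\,dv
\end{equation}
does not depend on the choice of $\tau$. For $f\equiv m$, the reflection principle gives $\sB_f=\sB_m$ and $\mathsf c_\pm=\sd_{\mp\tau}$, with
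\[
\sd_\tau(v)=\big(\sa_\tau(v)-\sa_\tau(2m-v)\big)\ONE_{v<m}.
\]

Lower this constant barrier to $m-\eps$ at the single point $\tau$. Then $\mathsf c_\pm(v)$ becomes zero for $v\in[m-\eps,m)$ and is otherwise unchanged. So \eqref{e.Bf} increases by
\[
A_\tau=\int_{m-\eps}^m\sd_\tau(v)\otimes\sd_{-\tau}(v)\,dv.
\]
Suppose instead that the barrier has first been lowered at $\tau'=\tau+2^{-1/3}r$. By the Markov property at time $\tau'-\tau$, for $v<m$,
\[
\mathsf c_+(v)=\sd_{-\tau}(v)-\int_{m-\eps}^mD(v,v')\,\sd_{-\tau'}(v')\,dv'.
\]
Here $D(v,v')=(m-v)(m-v')\,q_{2(\tau'-\tau)}(m-v,m-v')$ is the transition density of $B$ killed at $m$. Hence lowering the barrier at both points gives the operator $\sB_m+A_{\tau'}+A_\tau-A'$, where
\[
A'=\iint_{[m-\eps,m]^2}D(v,v')\,\sd_\tau(v)\otimes\sd_{-\tau'}(v')\,dv\,dv'.
\]

We have $\sd_\tau(m-v)=-2v\,\sa_\tau'(m)+O(v^2)$ in $L^2$ as $v\downarrow0$, and $q_{2(\tau'-\tau)}(0,0)=\lambda r^{-3/2}$. So, in trace norm,
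\begin{align*}
A_\tau&=\tfrac43\eps^3\,\sa'_\tau(m)\otimes\sa'_{-\tau}(m)+o(\eps^3),\\
A'&=\tfrac49\eps^6\lambda r^{-3/2}\,\sa'_\tau(m)\otimes\sa'_{-\tau'}(m)+o(\eps^6).
\end{align*}
Write $\mathsf R=(\Id-\sB_m)^{-1}$. We use inclusion--exclusion over the four barriers, together with the expansion
\[
\det(\Id-M)=1-\tr M+\tfrac12\big((\tr M)^2-\tr M^2\big)+O(\|M\|_1^3).
\]
It follows that $\PP(\mathcal P\le m,\ \mathcal P(\tau)>m-\eps,\ \mathcal P(\tau')>m-\eps)$ equals
\[
F_1(2^{2/3}m)\big[\tr\mathsf RA'+\tr\mathsf RA_\tau\,\tr\mathsf RA_{\tau'}-\tr\mathsf RA_\tau\mathsf RA_{\tau'}\big]+o(\eps^6).
\]
Up to $o(\eps^6)$, this is $\frac19\eps^6r^{-3/2}$ times the integrand in \eqref{e.w}. Passing from $\fA$ to $\mathcal P$ multiplies heights by $2^{1/3}$ and lengths by $2^{-1/3}$. This turns the constant $\frac94$ in \eqref{e.S} into $9$ and preserves $dy\,dm$. Lemma~\ref{l.twin} now gives \eqref{e.w}.\qed

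\section{Large separations}

In this section $x=rT>0$ and
\[
\Lambda=tI(x/t)=\begin{cases}r^3/6,&r\le N,\\ Nr^2/4-t/12,&r\ge N.\end{cases}
\]
Note that $r^2(r\wedge N)/6\le\Lambda\le r^3/6$. We take $r$ and $t$ large, and $o(\cdot)$ refers to $r\wedge t\to\infty$.

\begin{proposition}\label{p.tail}
We have $\log\big(\bar g(t,x)/\gi(x)\big)=-\Lambda+o(\Lambda)$.
\end{proposition}

\subsection{The lower bound}

Let $\mathcal T$ be the set of functions $f$ with $|f(z)+z^2/2|\le(r+|z|)/10$ for all $z$. By (P1) and (P3), $\PP(\fh\in\mathcal T)\ge\frac12$. Put $k=(r\wedge N)/2$ and
\[
\psi_0(z)=\tfrac12\big(k-\big||z|-r/2\big|\big)_+^2,\qquad\psi(z)=\psi_0(z)+r\big(1-|z+r/2|\big)_+.
\]
Then $\int\psi_0=\frac12\int(\psi_0')^2=\frac23k^3$. Also $\psi$ is supported in $[-r,r]$, and $\psi'$ has total variation $O(r)$. Integrating by parts, for $f\in\mathcal T$ we get
\[
\int\psi'df+\frac12\int(\psi')^2\le\frac43k^3+Cr^2.
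\]
Apply \eqref{e.shift} to $F=\ONE_{\{\fh\in\mathcal T\}}$ with the shift $N\psi(\cdot/T)$. It shows that the event $\mathcal S=\{\fh-\psi\in\mathcal T\}$ satisfies
\begin{equation}\label{e.PS}
\PP(\mathcal S)\ge\tfrac12\exp\big(-\tfrac43k^3-Cr^2\big).
\end{equation}
Since $\psi_0(z)\le z^2/2$, on $\mathcal S$ we have $\fh(z)\le-z^2/4$ for $|z|\ge r$. On $[-r,r]$ we have $\fh\le6r/5$, and $\fh(z)\le r/5$ unless $|z+r/2|\le1$. In particular $\int e^{N\fh}\le e^{2Nr}$, and so
\begin{equation}\label{e.rholow}
\rho(Tz)\ge\exp\big(N(k^2/2-r^2/8)-CNr\big)\qquad\text{for }\big||z|-r/2\big|\le2.
\end{equation}

If $r\ge N$, then \eqref{e.PS} and \eqref{e.rholow} directly give
\[
\bar g(t,x)\ge\exp\big(-\tfrac43k^3+N(k^2-r^2/4)-Cr^2\big)=e^{-\Lambda-Cr^2}.
\]
This suffices, as $\gi$ is bounded and $r^2=o(\Lambda)$.

If $r\le N$, then $k=r/2$ and $\psi_0(z)=z^2/2$ on $[-r/2,r/2]$. On $\mathcal S$ we then have $\fh\ge r/2$ on $[-r/2,-r/2+\frac14]$. So $\rho$ gives mass at least $\frac12$ to $\{y:|y+x/2|\le T\}$. Take $s=T$. Suppose that $\mathcal S$ holds, $|Y+x/2|\le T$ and $\cE\ge1$. Then $a,b\ge-CNr$ by \eqref{e.rholow}. By \eqref{e.lower} and Lemma~\ref{l.U}(b),
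\[
\bar g(t,x)\ge c\,\PP(\mathcal S)\,t^{-1}e^{-Cr^2}\ge t^{-1}e^{-\Lambda-C'r^2}.
\]
This suffices, as $\gi(x)\le C/t$.

\subsection{The upper bound}

We first prove a bound that misses only the polynomial prefactor.

\begin{lemma}\label{l.Xi}
We have $\Xi(r):=\QQ[1\wedge e^{2N}\rho(Y+rT)]\le e^{-\Lambda+o(\Lambda)}$.
\end{lemma}

\begin{proof}
Let $d=r/\lceil r^4\rceil$, and consider the cells $[z,z+d]$ with $z\in d\mathbb Z\cap[-2r^2,2r^2]$. Let $\Omega$ be the event that $\fh(0)\ge-r^{3/2}$ and that $\fh$ oscillates by at most $r^{3/2}$ on each cell. By (P3) and Lemma~\ref{l.apriori}(a),
\[
\PP(\Omega^c)+\QQ(|Y|>r^2T)\le Ce^{-cr^{15/4}},
\]
which is negligible.

On $\Omega$ we have $\int e^{N\fh}\ge de^{-2Nr^{3/2}}$. So the $\rho$-mass of $T[z,z+d]$, and the supremum of $1\wedge e^{2N}\rho$ over this interval, are both at most
\[
\Theta(z)=1\wedge\exp\big(N(\fh(z)+4r^{3/2})\big).
\]
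There are $O(r^5)$ cells, and $r\in d\mathbb Z$. It thus suffices to prove $\EE[\Theta(z)\Theta(z')]\le e^{-\Lambda+o(\Lambda)}$, uniformly in $z$, where $z'=z+r$.

\emph{The case $r\ge N$.} We use the second moment formula \cite{BC,CD}
\[
\EE[u(t,y)u(t,y+x)]=G_t(y)G_t(y+x)\Big(1+\int_0^\infty e^{l(1-x/t)-l^2/t}\,dl\Big).
\]
Since $x\ge t$, the last factor is at most $1+\sqrt{\pi t}$. As $z^2+z'^2\ge r^2/2$, we get
\[
\EE[\Theta(z)\Theta(z')]\le e^{8Nr^{3/2}+t/12}\,\EE[u(t,Tz)u(t,Tz')]\le Ce^{8Nr^{3/2}-\Lambda}.
\]

\emph{The case $r\le N$.} Let $\zeta=z_-\wedge r$ and $\zeta'=r-\zeta$, so that $\zeta\le|z|$ and $\zeta'\le|z'|$. Using $r\le N$,
\[
\Theta(z)\le\exp\big(4r^{5/2}+r\,(\tfh(z)\wedge\tfrac12\zeta^2)-\tfrac12r\zeta^2\big),
\]
and similarly at $z'$.

Fix an integer $M$. Let $\alpha$ be the largest multiple of $1/M$ with $\alpha r<\zeta$ and $\frac12\alpha^2r^2\le\tfh(z)_+$, taking $\alpha=0$ if $\zeta=0$. Then $\tfh(z)\wedge\frac12\zeta^2\le(\frac12\alpha^2+2/M)r^2$. Define $\beta$ from $z'$ and $\zeta'$ in the same way, and note that $\alpha+\beta<1$. We sum over the finitely many values of $(\alpha,\beta)$, using (P4), stationarity and $\zeta^2+\zeta'^2\ge r^2/2$:
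\[
\EE[\Theta(z)\Theta(z')]\le\sum_{\alpha,\beta}\exp\Big(r^3\Big[\frac{\alpha^2}2-\frac{2\alpha^3}3+\frac{\beta^2}2-\frac{2\beta^3}3-\frac14+\frac4M+o(1)\Big]\Big).
\]
Since $\alpha^2/2-2\alpha^3/3\le1/24$, the bracket is at most $-\frac16+\frac4M+o(1)$. As $M$ is arbitrary, the lemma follows.
\end{proof}

We now prove the upper bound in Proposition~\ref{p.tail}. Fix $\eps\in(0,1)$, and recall that $1/\gi(x)\le Ctr^{3/2}$.

Suppose that $r\ge\log t$. By \eqref{e.gQ}, H\"older's inequality and Lemma~\ref{l.apriori}(b),
\[
\bar g(t,x)\le\QQ\big[(1+\|\rho\|_\infty)(1\wedge\rho(Y+x))\big]\le C_\eps T\,\Xi(r)^{1-\eps}.
\]
This suffices, because powers of $t$ and $r$ are $e^{o(\Lambda)}$ in this range.

Suppose that $r\le\log t$. We use \eqref{e.upper} with $\eta=1$ and $\delta=r^{-4}$. Lemma~\ref{l.U}(a), and Lemma~\ref{l.U}(c) with $A=r^2$, give
\[
t\,U(a\vee-N,b\vee-N)\le Cr^6\big(\ONE_{\{a\vee b>-N\}}+e^{-cr^4}\big).
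\]
Since $e^X=\cE\rho(Y+\cdot)$,
\[
\QQ(a\vee b>-N)\le\QQ(\cE>e^N)+\Xi(r-\delta)+\Xi(r+\delta)\le e^{-\Lambda+o(\Lambda)}.
\]
By H\"older's inequality and the moment bound on $\Delta$,
\[
t\bar g(t,x)\le C_\eps r^6e^{4r}\big(e^{-(1-\eps)\Lambda+o(\Lambda)}+e^{-cr^4}\big)+Ct^2e^{4r-N}.
\]
The last term is at most $e^{-r^4}$ in this range. As $\eps$ is arbitrary, Proposition~\ref{p.tail} is proved.\qed

\subsection{Proof of Theorem~\ref{t.main} and Corollary~\ref{c.mom}}

Fix $\eps\in(0,1)$. Proposition~\ref{p.tail} gives \eqref{e.tail} for $|x|\ge r_0T$ and $t\ge t_0$, with $r_0$ and $t_0$ depending on $\eps$. For $|x|\le r_0T$ and large $t$, \eqref{e.tail} follows from Proposition~\ref{p.conv}, since $w$ is continuous and positive. Letting $t\to\infty$ in \eqref{e.tail} with $x=rT$ gives $\log w(r)\sim-|r|^3/6$.

For $|r|\ge1$ we have $tI(rT/t)\ge r^2/6$. So for large $t$ and all $r$,
\begin{equation}\label{e.dom}
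\bar g(t,rT)\le C\gi(rT)\,e^{-r^2/12}.
\end{equation}
This upgrades the locally uniform convergence in Proposition~\ref{p.conv} to \eqref{e.main}. Formula \eqref{e.w} is Proposition~\ref{p.w}, so the theorem is proved.

For the corollary, the case $p<\frac12$ follows from \eqref{e.main}, \eqref{e.dom} and dominated convergence. For $p>\frac12$ we substitute $x=rT$ and argue in the same way, using $t\gi(rT)\le C|r|^{-3/2}$. For $p=\frac12$, fix a small $\eps>0$. The region $|x|\ge\eps T$ contributes $O(\log(1/\eps))$ by \eqref{e.dom}. On $|x|\le\eps T$, the ratio $\bar g/\gi$ is uniformly close to $1$ when $\eps$ is small and $t$ is large. Finally,
\[
\int_{|x|\le\eps T}|x|^{1/2}\gi(x)\,dx\sim2\lambda\log T=\tfrac43\lambda\log t.
\]
This completes the proof.\qed

\end{document}
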